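\documentclass[11pt,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,latexsym,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{pf}[1][Proof]{\par\smallskip\noindent{\bf #1:} }{\hfill$\Box$\par\smallskip}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Hash}{\mathsf{Hash}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On the Optimal Compression of Data Encrypted in ECB Mode}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how far data encrypted with a block cipher in electronic code book (ECB) mode can be compressed without the key, when the decoder uses the cipher as a black box. Klinc, Hazay, Jagmohan, Krawczyk and Rabin showed that for a single block such a decoder is essentially confined to exhaustive search. Here the optimal trade-off between the compressed length and the number of cipher queries is found, to first order in the number of blocks, for every memoryless source and every query budget. For sparse sources of high min-entropy, the optimal length for $n$ blocks of $m$ bits and $q$ queries is $nm-\log\binom{q}{n}+O(1)$. For one block from an arbitrary source, the optimal success probability is found up to a constant factor. Finally, it is shown that the black-box hypothesis cannot be removed.
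\end{abstract}

\section{Introduction}

We study the compression of data that has already been encrypted. A storage provider, say, receives ciphertext from a client and would like to shorten it, but does not hold the key. The party that eventually reads the data does hold the key and can use the cipher while decompressing. The question is how many bits can be saved for a given number of cipher calls.

For stream ciphers, Johnson et al.~\cite{Johnson} showed that Slepian--Wolf coding~\cite{SW} compresses the ciphertext to the entropy of the plaintext. Klinc, Hazay, Jagmohan, Krawczyk and Rabin~\cite{Klinc} extended the approach to block ciphers in chaining modes. For the electronic code book (ECB) mode, which has no chaining, they proved a negative theorem: an efficient scheme that is \emph{generic}, meaning that it uses the cipher as a black box, must behave like an exhaustive search over plaintexts or over ciphertexts.

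To our knowledge this is still the strongest result on ECB mode, and it leaves three questions open. First, it describes the order of the decoder's queries and gives no explicit bound on the compressed length. Second, it concerns a single block, whereas a compressor that sees many blocks can code them jointly and exploit repetitions, and its decoder can share queries among them. Third, as noted in~\cite{Klinc}, it does not decide whether some secure cipher can be compressed by a non-generic scheme.

In this paper we address all three. Our main result, Theorem~\ref{thm:main}, says that $n$ blocks from a memoryless source $P$ can be compressed to about
\[
nH(P)+\rho(q)
\]
bits with $q$ queries, and no further. The function $\rho$ is explicit, and neither the source nor $q$ is restricted. The theorem is meant for long messages, and we complement it with two results for short ones. Theorem~\ref{thm:one} gives the optimal success probability for one block up to a constant factor. Theorem~\ref{thm:sparse} gives the optimal length up to an additive constant, for any number of blocks, for a class of sources that includes the binary memoryless sources of~\cite{Klinc}. It shows that joint coding beats block-by-block exhaustive search. Our lower bounds apply to efficient generic schemes for every secure cipher, with no samplability assumption. They fail for non-generic schemes: from collision-resistant hashing we build a secure cipher whose individual ciphertext blocks can be efficiently compressed to nearly the entropy of a binary memoryless source.

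Section~\ref{sec:prelim} sets up the model and reviews the earlier work that we use. Section~\ref{sec:ecb} states the bounds for a random permutation. Section~\ref{sec:secure} transfers them to secure ciphers and treats non-generic schemes. Section~\ref{sec:perf} evaluates the optimal rate, and Section~\ref{sec:concl} concludes. The longer proofs are in the appendices.

\section{Preliminaries}\label{sec:prelim}

Let $\X=\{0,1\}^m$ be the set of blocks, let $N=2^m$, and let $U$ be the uniform distribution on $\X$. The plaintext $X^n=(X_1,\dots,X_n)$ consists of independent samples from a distribution $P=(p_x)_{x\in\X}$. In ECB mode the ciphertext is $Y^n=(\pi(X_1),\dots,\pi(X_n))$, where $\pi$ is the permutation of $\X$ selected by the key.

We write $H$ for entropy, $h$ for binary entropy and $\KL$ for relative entropy. These and $\log$ are to base 2 unless stated otherwise. Let $F(j)$ be the total probability of the $j$ most likely blocks. We interpolate $F$ linearly between integers and put $F(j)=1$ for $j\ge N$. Then $F$ is concave, and $F(j)\ge j/N$ for $j\le N$.

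\begin{definition}[Generic Scheme]
An \emph{$(\ell,q)$-scheme} is a pair of algorithms $(C,D)$, which may share public random coins. The compressor $C$ maps $Y^n$ to an $\ell$-bit message $M$ and has no access to $\pi$. The decoder $D$ receives $M$ and makes at most $q$ adaptive queries, each an \emph{encryption} $\pi(x)$ or a \emph{decryption} $\pi^{-1}(y)$. The scheme \emph{succeeds} if $D$ outputs $X^n$. We denote by $s(\ell,q)$ the largest success probability of an $(\ell,q)$-scheme when $\pi$ is a uniformly random permutation, and by $\ell^*(q,\delta)$ the least $\ell$ with $s(\ell,q)\ge1-\delta$.
\end{definition}

No limit is placed on computation other than queries. A query \emph{reveals} a pair $(x,\pi(x))$, and we then call the plaintext block $x$ revealed. A query is \emph{fresh} if its pair was not revealed before. When bounding $s(\ell,q)$ from above we may fix the coins, so we assume that $C$ and $D$ are deterministic and that all queries of $D$ are fresh.

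As in~\cite{Klinc}, a block cipher $\{B_K\}_{K\in\mathcal K}$ is \emph{$(T,\eps)$-secure} if no algorithm running in time $T$ distinguishes $(B_K,B_K^{-1})$, for uniform $K$, from a random permutation and its inverse with advantage above $\eps$.

The two \emph{exhaustive strategies} of~\cite{Klinc} are for $n=1$. The first encrypts plaintexts in order of decreasing probability until one matches $M$. The second decrypts the ciphertexts in $C^{-1}(M)$. The precise content of the ECB theorem of~\cite{Klinc} is that an efficient generic decoder queries an independent decoy before the true block with probability at least about $1/2$. The decoy is drawn from $P$ or from $C^{-1}(M)$, and the proof assumes that both can be sampled efficiently. Ways to relax the second assumption are outlined there.

Our model is related to source coding with a side information ``vending machine'', introduced by Permuter and Weissman~\cite{PW}, in which the decoder pays for side information position by position. A decryption query is such a purchase, the position being the ciphertext. Adaptive purchases in a fixed order of positions are treated in~\cite{ACSM}. An encryption query does not fit that model, since the decoder chooses the side information and is told the position. The main work in our converse is to handle arbitrary interleavings of the two kinds of query.

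\section{Compressing ECB Encryption}\label{sec:ecb}

\subsection{A Single Block}

We start in the setting of~\cite{Klinc}. The following theorem says that the better of the two exhaustive strategies is optimal up to a constant factor, for every source, length and budget.

\begin{theorem}\label{thm:one}
Let $n=1$, let $0\le\ell\le m$ and $1\le q\le N$ be integers, and put
\[
\phi=\min\Big\{F(2^\ell),\ F(q)+q\,2^{\ell-m}F(N/q)\Big\}.
\]
Then $\phi/4\le s(\ell,q)\le4\phi$. The lower bound is attained by truncating the ciphertext and decoding with one of the two exhaustive strategies.
\end{theorem}

\subsection{Sparse Sources of High Min-Entropy}

For several blocks the decoder can divide its budget unevenly, and the division itself can carry information. There are $\binom qn$ ways to give each of $n$ blocks at least one query and use at most $q$ in total. This number governs the saving.

\begin{theorem}\label{thm:sparse}
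Let $n\ge1$, $\ell\ge0$ and $0\le q\le N$ be integers, and put $\nu=\binom qn2^{\ell-nm}$. For every source $P$ and every set $\Gamma\subseteq\X$,
\[
1-e^{-\nu}-nP(\X\setminus\Gamma)-\frac{q|\Gamma|}{N}\ \le\ s(\ell,q)\ \le\ \nu+2nF(q+n).
\]
\end{theorem}

Both theorems are proved in Appendix~\ref{app:short}. The terms that do not involve $\nu$ are negligible when $P$ has high min-entropy and is concentrated on a sparse set. For example, let the plaintext bits be independent and equal to 1 with a fixed probability $p\in(0,1/2)$. Then $F(j)\le j(1-p)^m$, and we can take for $\Gamma$ the blocks of weight at most $(p/2+1/4)m$. Hence there is a $c=c(p)>0$ such that, for fixed $\delta\in(0,1)$ and large $m$,
\begin{equation}\label{eq:binom}
\ell^*(q,\delta)=nm-\log\binom qn+O(1)\qquad\text{uniformly for }1\le n\le q\le2^{cm}.
\end{equation}

\subsection{Arbitrary Sources}

In general, blocks repeat, likely plaintexts are worth encrypting in advance, and a wrong ciphertext may decrypt to a plausible plaintext. The next definition accounts for all of these effects. Put $a_x=e^{-np_x}$, which approximates the probability that $x$ does not occur in $X^n$.

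\begin{definition}[Redundancy Function]
A \emph{plan} is a pair $(S,\theta)$ with $S\subseteq\X$ and $\theta\in[0,1]$. Its cost and redundancy are
\[
\cost(S,\theta)=N-\theta\sum_{x\in S}a_x,\qquad
\red(S,\theta)=|S|\,h\Big(\frac{\theta}{|S|}\sum_{x\in S}a_x\Big)-\sum_{x\in S}h(\theta a_x),
\]
with $\red(\emptyset,\theta)=0$. We let $\rho(q)$ be the least redundancy of a plan of cost at most $q$, and put $\rho(q)=\infty$ if there is no such plan.
\end{definition}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $b=\ln(4nN)$ and $\kappa=(b^2/n)^{1/3}$, and assume that $\kappa\le1/50$. For real $q\ge0$ put $q^+=q+50\kappa(q+n)$. The following hold for every source $P$.
\begin{itemize}
\item[(i)] If $\ell\le nH(P)+\rho(q^+)-50\kappa bn$, then $s(\ell,q)\le3/n$.
\item[(ii)] If $\ell\ge nH(P)+\rho(q)+50\kappa bn$, then $s(\ell,q^+)\ge1-1/n$.
\end{itemize}
\end{theorem}

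The proof is in Appendices~\ref{app:tools}--\ref{app:ach}. We add four remarks.

\begin{itemize}
\item[(a)] If $n/m^5\to\infty$, then $\kappa b\to0$. The two parts then match up to $o(1)$ bits per block and $o(q+n)$ queries. The source and the budget may depend on $m$ and $n$ in any way.

\item[(b)] A plan describes a decoder. It encrypts every block outside $S$. It then decrypts a set of ciphertexts that contains all the $Y_i$, and contains each other ciphertext with probability $1-\theta$. The cost approximates the number of pairs revealed. We describe the set by covering and binning, and the ciphertext by a second binning step, as in~\cite{PW,WZ,SW}. Part (i) says that no other use of the two oracles does better to first order.

\item[(c)] The least possible cost is $\sum_x(1-a_x)$, roughly the number of distinct plaintext blocks. Below it $\rho=\infty$, and no message length suffices. At the other end, $\rho(q)=0$ once $q$ reaches the size of the support of $P$: take $\theta=1$ and let $S$ be the complement of the support.

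\item[(d)] The schemes behind Theorem~\ref{thm:sparse} and Theorem~\ref{thm:main}(ii) use random codes. They respect the query budget, but we make no claim about their running time. We also do not claim that the error terms in Theorem~\ref{thm:main} are optimal.
\end{itemize}

\section{Secure Ciphers and Non-Generic Schemes}\label{sec:secure}

\subsection{From Random Permutations to Secure Ciphers}

Standard arguments show that $s(\ell,q)$ also governs actual ciphers. Recall that an \emph{ideal cipher} consists of an independent uniform permutation for each key.

\begin{theorem}\label{thm:transfer}
Let $P$ and $n$ be arbitrary, and let $K$ be uniform on $\mathcal K$.
\begin{itemize}
\item[(i)] If $B$ is $(T,\eps)$-secure, an $(\ell,q)$-scheme of running time at most $T-O(nm)$ succeeds for $\pi=B_K$ with probability at most $s(\ell,q)+\eps$.
\item[(ii)] Some $(\ell,q)$-scheme succeeds with probability $s(\ell,q)$ for every fixed permutation $\pi$.
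\item[(iii)] Let $B$ be an ideal cipher. Give $D$ the key $K$ and $q$ queries to $B$, and give $C$ at most $q_C$ queries to $B$ under keys of its choice. Then the success probability is at most $s(\ell,q)+q_C/|\mathcal K|$.
\end{itemize}
\end{theorem}

\begin{pf}
(i) For each $x^n$ consider the distinguisher that has $x^n$ written in its code. It encrypts $x^n$, runs $C$ and $D$, and accepts if the output is $x^n$. Its advantage is at most $\eps$. Average this inequality over $x^n\sim P^n$. No algorithm has to sample from $P$.

(ii) Take an optimal scheme and add a uniform permutation $\sigma$ to the public coins. The compressor applies $\sigma$ to each block first, and the decoder simulates the oracle $\sigma\circ\pi$, which is uniform.

(iii) Let $B'$ be an ideal cipher, and obtain $B$ from it by replacing $B'_K$ with an independent uniform permutation $\pi$. Answer the queries of $C$ with $B'$ instead of $B$. The result is an $(\ell,q)$-scheme for $\pi$ with public coins $(K,B')$. In it the view of $C$ is independent of $K$, so $C$ uses the key $K$ with probability at most $q_C/|\mathcal K|$. If it does not, the change has no effect.
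\end{pf}

\subsection{A Secure Cipher That Can Be Compressed}

By part (iii), knowledge of the key alone does not help the decoder. One may therefore ask whether the bounds hold for every secure cipher and every efficient decoder, generic or not. The answer is no. In this subsection $\lambda$ is a security parameter, $m>\lambda$ is polynomially bounded in $\lambda$, and ``secure'' means that polynomial-time distinguishers have negligible advantage.

\begin{theorem}\label{thm:nongeneric}
If collision-resistant hash functions exist, there is a secure polynomial-time block cipher $B$ on $m$ bits with the following property. Write a plaintext block as $(u,v)$, where $u$ has $\lambda$ bits. Let $P$ be any source and $A$ any binary $k\times(m-\lambda)$ matrix such that a polynomial-time algorithm recovers $v$ from $Av$ with probability $1-\delta$. Then $B_K(u,v)$ can be compressed without $K$ to $k+3\lambda$ bits, from which a decoder holding $K$ recovers $(u,v)$ with probability $1-\delta$, for every $K$. Both algorithms run in polynomial time.
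\end{theorem}

The cipher has the hash, block cipher, stream cipher, hash structure of Crowley and Biggers~\cite{CB}. The point is to let the last keyed hash factor through a public one, which the compressor can evaluate. The security proof is a standard count of transcripts~\cite{Patarin}.

\begin{pf}
Let $\Hash$ be a public collision-resistant function with $2\lambda$-bit output. The assumption also gives pseudorandom functions $G_1,G_2,G_3$ of the lengths needed below and a secure cipher $E$ on $\lambda$ bits~\cite{KL}. Their independent keys form $K$. Define $B_K(u,v)=(u',v')$ by
\[
z=E(u\oplus G_1(v)),\qquad v'=v\oplus G_2(z),\qquad u'=z\oplus G_3(\Hash(v')).
\]
The steps can be undone in reverse order, so $B_K$ is a permutation.

The compressor sends $(u',\Hash(v'),Av')$. The decoder computes $z$ from the first two entries, and then $Av=Av'\oplus AG_2(z)$. It recovers $v$ and finally $u=E^{-1}(z)\oplus G_1(v)$.

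To prove security, replace the $G_i$ by random functions and $E$ by a random permutation. Then replace $G_3\circ\Hash$ by a random function $G_4$ of $v'$. The last change matters only if two of the values $v'$ that occur collide under $\Hash$. This has negligible probability, since the experiment can be simulated in polynomial time.

Now fix $j<2^\lambda$ pairs $((u_i,v_i),(u_i',v_i'))$ with distinct plaintexts and distinct ciphertexts. With probability at least $1-j^22^{-\lambda}$ over $G_1$ and $G_4$, the values $u_i\oplus G_1(v_i)$ are distinct and so are the values $z_i=u_i'\oplus G_4(v_i')$. In that case $E$ and $G_2$ agree with all $j$ pairs with probability
\[
\prod_{i=0}^{j-1}\frac{1}{(2^\lambda-i)\,2^{m-\lambda}}\ \ge\ \prod_{i=0}^{j-1}\frac1{N-i}.
\]
So every transcript of $j$ fresh queries has at least $1-j^22^{-\lambda}$ times the probability that it has under a random permutation. The remaining advantage is therefore at most $j^22^{-\lambda}$.
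\end{pf}

For independent bits of bias $p\in(0,1/2)$ and any rate $R>h(p)$, polar codes give linear encoders of rate $R$ with polynomial-time decoders and vanishing error, at lengths that are powers of two~\cite{Arikan}. Take $m-\lambda$ to be the least power of two above $\lambda^2$. One ciphertext block of $B$ then compresses to $Rm+O(\sqrt m)$ bits. By Theorems~\ref{thm:sparse} and~\ref{thm:transfer}(i), a polynomial-time generic scheme with constant success probability needs $m-O(\log m)$ bits for the same cipher and source.

\section{Compression Performance}\label{sec:perf}

When the source has high min-entropy, the redundancy function reduces to a single-letter formula. The source need not be sparse.

\begin{corollary}\label{cor:rate}
Fix $t_0>1$ and $\delta\in(0,1)$. Let $q=tn$ with $t\ge t_0$, and assume that $9q^2\max_xp_x\le1$. Then
\[
\frac{\ell^*(q,\delta)}{n}=H(P)+t\,\KL\Big(\tfrac1tP+\big(1-\tfrac1t\big)U\ \Big\|\ U\Big)+O\Big(\frac{(m+\log n)^{5/3}}{n^{1/3}}\Big),
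\]
where the implied constant depends only on $t_0$ and $\delta$.
\end{corollary}

The proof is in Appendix~\ref{app:cor}. The mixture is what the decoder sees when one in $t$ of its decryptions hits a true ciphertext. The main term equals $m$ at $t=1$ and decreases to $H(P)$ as $t\to\infty$.

For the sources of~\eqref{eq:binom}, the saving per block with $q=tn$ tends to $t\,h(1/t)$ as $n$ grows. In comparison, exhaustive search through $k$ candidate ciphertexts per block saves $\log k$ bits and takes $(k+1)/2$ queries on average. Even with a pooled budget it thus saves only $\log(2t-1)$ bits. Table~\ref{tab} lists both values. Joint coding is strictly better, but it never saves more than $\log(et)$ bits per block.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}
\hline
Queries per block $t$ & Exhaustive search, $\log(2t-1)$ & Optimum, $t\,h(1/t)$\\ \hline\hline
2 & 1.585 & 2.000\\ \hline
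4 & 2.807 & 3.245\\ \hline
16 & 4.954 & 5.397\\ \hline
256 & 8.997 & 9.440\\ \hline
\end{tabular}
\caption{Bits saved per block for sparse sources of high min-entropy.}
\label{tab}
\end{table}

\section{Conclusion}\label{sec:concl}

We determined, to first order and for every memoryless source, the trade-off between compressed length and decoder queries for generic compression in ECB mode. We gave sharper bounds for a single block and for sparse sources of high min-entropy. We also showed that the limitation comes from the black-box use of the cipher and does not follow from its security. The second-order term of the general trade-off remains open, as does non-generic compression for specific ciphers such as AES.

\appendices

\section{Proofs of Theorems \ref{thm:one} and \ref{thm:sparse}}\label{app:short}

Call a run \emph{clean} if $X_1,\dots,X_n$ are distinct and each is the answer to a fresh decryption query of $D$. Both upper bounds use the following lemma, which we prove last.

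\begin{lemma}\label{lem:clean}
If $q+n\le N$, an $(\ell,q)$-scheme succeeds in a run that is not clean with probability at most $nF(q+n)N/(N-q-n+1)$.
\end{lemma}

For fixed $M$ and $\pi$, the only plaintext that can be decoded correctly is the output $D^\pi(M)$. Hence, for any property $\mathcal E$ of the decoder's queries, answers and output,
\begin{equation}\label{eq:count}
\Pr[\text{success and }\mathcal E]\le\sum_M\Ex_\pi\big[P^n(D^\pi(M))\,1_{\mathcal E}\big].
\end{equation}
On the right $M$ is fixed and $\pi$ is uniform, so each fresh answer is uniform over the values still available. Let $Z_i=p_x$ if the $i$th query is a decryption with answer $x$, and let $Z_i=0$ otherwise.

\begin{pf}[Proof of Theorem~\ref{thm:one}]
Let $L=2^\ell$, and let $p_{(1)}\ge p_{(2)}\ge\cdots$ be the sorted probabilities, with $p_{(N+1)}=0$. For each $\pi$ at most $L$ plaintexts are decoded correctly, so $s(\ell,q)\le F(L)$. If $q\ge N/4$, then $4F(q)\ge1$ and the upper bound follows.

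Let $q<N/4$. By Lemma~\ref{lem:clean}, runs that are not clean contribute at most $\frac43F(q+1)\le\frac83F(q)$. Put $k=\lfloor N/q\rfloor$. Separating the answers of rank at most $k$ from the others gives
\[
\Ex\max_iZ_i\le p_{(k+1)}+\frac{qF(k)}{N-q}\le\frac73\cdot\frac qN\,F(N/q).
\]
By~\eqref{eq:count}, clean runs contribute at most $L$ times this. So $s(\ell,q)\le4\phi$.

For the lower bound, $C$ keeps the first $\ell$ bits. The first decoder encrypts the $j=\min(q,L)$ most likely blocks in order and outputs the first match. A wrong block matches with probability at most $1/L$. By Chebyshev's sum inequality, the success probability is at least
\[
\sum_{i\le j}p_{(i)}\Big(1-\frac{i-1}L\Big)\ge\frac{F(j)}2 .
\]
The second decoder decrypts the first $q'=\min(q,N/L)$ elements of $C^{-1}(M)$ and outputs the answer of least rank. The true ciphertext is among them with probability $q'L/N$, independently of $X_1$. Each other answer is uniform on $\X\setminus\{X_1\}$. By the same inequality, the success probability is at least
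\[
\frac{q'L}N\sum_{i\le\lceil N/q'\rceil}p_{(i)}\Big(1-\frac{q'(i-1)}N\Big)\ge\frac{q'L}{2N}F(N/q').
\]
If $q\ge L$ or $q\ge N/L$, one of the two bounds is $F(L)/2$. Otherwise their average is at least $\phi/4$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{thm:sparse}]
Put $\beta=nF(q+n)$. For the upper bound we may assume $\beta<1/2$, and then $n(q+n)/N\le\beta$. Runs that are not clean contribute at most $\beta/(1-\beta)$ by Lemma~\ref{lem:clean}. In a clean successful run, the probability of the output under $P^n$ is $\prod_{i\in I}Z_i$ for some set $I$ of $n$ query positions. Given the earlier answers, $Z_i$ has mean at most $1/(N-q)$. By~\eqref{eq:count}, clean runs contribute at most
\[
2^\ell\binom qn(N-q)^{-n}\le\frac{\nu}{1-\beta}.
\]
Thus $(1-\beta)s(\ell,q)\le\nu+\beta$, which gives $s(\ell,q)\le\nu+2\beta$.

For the lower bound we cover the ciphertexts by random translates. Identify $\X$ with $\mathbb Z_N$. Let $\mathcal J\subseteq\mathbb Z_N^n$ consist of the $\binom qn$ vectors of positive integers with sum at most $q$. The public coins are $2^\ell$ independent uniform vectors in $\mathbb Z_N^n$. The compressor sends the index of the first vector $u$ for which $j=Y^n-u$ lies in $\mathcal J$. There is none with probability $(1-|\mathcal J|/N^n)^{2^\ell}\le e^{-\nu}$. For each $i$, the decoder decrypts $u_i+1,u_i+2,\dots$ and outputs the first answer in $\Gamma$. It gives up when its budget is spent.

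Suppose that $u$ exists and all $X_i$ lie in $\Gamma$. Decoding can then fail only if one of the at most $q$ ciphertexts $Y_i-c$, with $1\le c<j_i$, decrypts into $\Gamma$. By translation invariance, the existence of $u$ and the value of $j$ are independent of $(X^n,\pi)$. Given $X^n$ and $j$, the block $\pi^{-1}(\pi(X_i)-c)$ is therefore uniform on $\X\setminus\{X_i\}$. It lies in $\Gamma$ with probability $(|\Gamma|-1)/(N-1)\le|\Gamma|/N$. A union bound completes the proof.
\end{pf}

\begin{pf}[Proof of Lemma~\ref{lem:clean}]
Fix $i$ and the blocks $X_j$ with $j\ne i$. On input $y$, let algorithm $\mathcal A$ encrypt these blocks, set $Y_i=y$, run $C$ and $D$, and encrypt the $i$th output block. It makes at most $q+n$ queries. If a run succeeds and is not clean, then for some $i$ the algorithm $\mathcal A(\pi(X_i))$ submits $X_i$ in a fresh encryption query. For our fixed $i$, this has probability
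\[
\sum_{y\in\X}\Ex_\pi\sum_xp_x\,1\{\pi(x)=y\},
\]
where $x$ ranges over the fresh encryption queries of $\mathcal A(y)$. Given the earlier answers, such a query returns $y$ with probability at most $1/(N-q-n+1)$. The blocks queried have total probability at most $F(q+n)$. Now sum over $y$ and $i$.
\end{pf}

\section{Some Tools from Probability}\label{app:tools}

From here on, entropies, redundancies and lengths are in nats. There are thus $e^\ell$ messages, and the margin of $50\kappa bn$ bits in Theorem~\ref{thm:main} exceeds $34\kappa bn$ nats. Put
\[
\Lambda=\kappa^2n=b^2/\kappa .
\]
Since $b\ge2$ and $\kappa\le1/50$, we have $\Lambda\ge100b$. Also $\kappa n\ge\sqrt n$.

We identify sets of blocks with their indicator vectors. Given $\theta$, let $f_x$ be the distribution on $\{0,1\}$ with $f_x(0)=\theta a_x$. Let $f^\theta$ be the product of the $f_x$, over $\X$ or over $S$ according to context. If $\bar f$ is the average of the $f_x$ over $S$, then $\red(S,\theta)=\sum_{x\in S}\KL(f_x\|\bar f)$. More generally, for every distribution $g$ on $\{0,1\}$,
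\begin{equation}\label{eq:pyth}
\sum_{x\in S}\KL(f_x\|g)=\red(S,\theta)+|S|\,\KL(\bar f\|g).
\end{equation}
We write $g(W)$ for the probability of the set $W$ under a product of copies of $g$.

The cheapest plan is $(\X,1)$. Its cost $\bar d=\sum_x(1-a_x)$ lies in $[1-1/e,\,n]$, and its redundancy is at most $Nh(\bar d/N)\le\bar d\ln(eN/\bar d)\le nb$. Hence
\begin{equation}\label{eq:rhobound}
\rho(q)\le nb\quad\text{whenever }\rho(q)<\infty .
\end{equation}

Let $V=\{X_1,\dots,X_n\}$. Form $W_\theta$ by adding each other block to $V$ independently with probability $1-\theta$. The next lemma is the usual Poisson comparison~\cite{MU}.

\begin{lemma}\label{lem:poisson}
For every $W\subseteq\X$ we have $\Pr[W_\theta=W]\le e^bf^\theta(W)$.
\end{lemma}

\begin{pf}
If the number of samples is Poisson with mean $n$, then $W_\theta$ has distribution $f^\theta$. This number equals $n$ with probability at least $1/(e\sqrt n)\ge e^{-b}$.
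\end{pf}

We also need a Bernstein-type bound, of a standard kind, for log-likelihood ratios.

\begin{lemma}\label{lem:mgf}
Let $f,g$ be distributions on a finite set with $f\le e^bg$. Put $Z=\ln(f/g)$ and $\mu=\KL(f\|g)$. Then, with expectation under $f$,
\begin{equation}\label{eq:mgf}
\Ex\,e^{\alpha Z}\le\exp(\alpha\mu+2b\alpha^2\mu)\qquad\text{for }|\alpha|\le1/b .
\end{equation}
\end{lemma}

\begin{pf}
Let $\varphi(z)=e^z-1-z$. We claim that $\varphi(\alpha z)\le2b\alpha^2\varphi(-z)$ for $z\le b$. For $z\le0$ the power series gives $\varphi(\alpha z)\le\alpha^2\varphi(-z)$. For $0<z\le b$ we have $\varphi(\alpha z)\le\alpha^2z^2$ and $\varphi(-z)\ge z^2/(2+z)\ge z^2/(2b)$. This proves the claim. Since $\Ex e^{-Z}\le1$, we have $\Ex\varphi(-Z)\le\mu$. Therefore $\Ex e^{\alpha Z}=1+\alpha\mu+\Ex\varphi(\alpha Z)\le1+\alpha\mu+2b\alpha^2\mu$.
\end{pf}

Inequality~\eqref{eq:mgf} is preserved under independent sums, the parameters $\mu$ being added. If $Z$ satisfies it with $\mu\le nb$, then Markov's inequality with $\alpha=\pm\kappa/b$ gives, for either sign and all $c>0$,
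\begin{equation}\label{eq:tail}
\Pr[\pm(Z-\mu)\ge c\kappa bn]\le e^{-(c-2)\Lambda}.
\end{equation}
Taking $f=P$ and $g=U$ shows that~\eqref{eq:tail} holds with $\ln P^n(X^n)+nH(P)$ in place of $Z-\mu$.

\section{Proof of Theorem \ref{thm:main}(i)}\label{app:conv}

Call a success \emph{verified} if every block of $V$ is revealed. Call a decoder \emph{static with budget $q_1$} if there is a fixed set $S$ such that the decoder always begins by encrypting all blocks outside $S$, and then makes only fresh decryption queries, for a total of exactly $q_1$ queries. Put $q_1=\min(N,\lfloor q+3\sqrt n\rfloor)$. The proof rests on three lemmas.

\begin{lemma}\label{lem:verify}
If an $(\ell,q)$-scheme succeeds with probability $s$, then some $(\ell,q_1)$-scheme has verified success with probability at least $s-1/n$.
\end{lemma}

\begin{lemma}\label{lem:static}
If an $(\ell,q_1)$-scheme has verified success with probability at least $2/n$, then the same compressor and some static decoder with budget $q_1$ have verified success with probability at least $e^{-9\Lambda}$.
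\end{lemma}

\begin{lemma}\label{lem:bound}
If $\ell\le nH(P)+\rho(q^+)-34\kappa bn$, then every scheme of length $\ell$ whose decoder is static with budget $q_1$ has verified success with probability less than $e^{-9\Lambda}$.
\end{lemma}

\begin{pf}[Proof of Theorem~\ref{thm:main}(i)]
If $s(\ell,q)>3/n$, Lemmas~\ref{lem:verify} and~\ref{lem:static} produce a scheme that contradicts Lemma~\ref{lem:bound}.
\end{pf}

\begin{pf}[Proof of Lemma~\ref{lem:verify}]
For an outcome $(x^n,\pi)$, let $V'$ be the set of blocks that occur in $x^n$ and are not revealed. Group them by their multiplicity in $x^n$. Distinct positive multiplicities sum to at most $n$, so there are at most $\sqrt{2n}$ groups. Hence at least $2^{|V'|-\sqrt{2n}}$ permutations $\gamma$ of $\X$ preserve each group and fix every block outside $V'$.

For these $\gamma$, the outcomes $(\gamma x^n,\pi\gamma^{-1})$ have the same probability, ciphertext, queries, answers and output, and the same groups. Their plaintexts are distinct, so at most one of them is a success. These sets of outcomes partition the sample space. Success with $|V'|\ge\sqrt{2n}+\log_2n$ therefore has probability at most $1/n$. Since $\sqrt{2n}+\log_2n\le3\sqrt n$, it suffices to let the decoder finish by encrypting the unrevealed blocks of its output, provided there are at most $3\sqrt n$ of them.
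\end{pf}

\begin{pf}[Proof of Lemma~\ref{lem:static}]
We group blocks of nearly equal probability, force the decoder to encrypt each group in a fixed order, and then guess how far it gets in each group.

\emph{Classes.} The \emph{light class} consists of the blocks with $p_x<1/(n^2N)$. Classify the other blocks by the interval $((1+\kappa)^{-j},(1+\kappa)^{1-j}]$ that contains $p_x$. There are at most $2+\ln(n^2N)/\ln(1+\kappa)\le5b/\kappa$ classes. Fix an order on each class.

For $x$ not light, let $\tilde p_x$ be the average probability in its class. Then $|p_x-\tilde p_x|\le\kappa\min(p_x,\tilde p_x)$, and the differences $p_x-\tilde p_x$ sum to zero. Expanding the squares gives
\begin{equation}\label{eq:chi}
\sum p_x^2/\tilde p_x\le1+\kappa^2,\qquad\sum\tilde p_x^2/p_x\le1+\kappa^2,
\end{equation}
with sums over the blocks that are not light.

\emph{An ordered decoder.} We define a decoder $D'$ that simulates $D$ on the oracle $\pi\gamma$. Here $\gamma$ is a class-preserving permutation of $\X$, initially the identity, which $D'$ updates as it goes.
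\begin{enumerate}
\item When $D$ decrypts $y$, the decoder $D'$ decrypts $y$ and returns $\gamma^{-1}\pi^{-1}(y)$.
\item When $D$ encrypts $x$, let $x'$ be the first block of the class of $x$ that $D'$ has not revealed. Then $D'$ replaces $\gamma$ by $(\gamma(x)\ x')\circ\gamma$, where the first factor exchanges $\gamma(x)$ and $x'$. It encrypts $x'$ and returns $\pi(x')$.
\item When $D$ outputs $\hat x^n$, the decoder $D'$ outputs $\gamma\hat x^n$.
\end{enumerate}
At all times, $\gamma$ maps the blocks revealed to $D$ onto those revealed to $D'$. In step 2 neither $\gamma(x)$ nor $x'$ has been revealed to $D'$, so the update leaves all earlier answers valid. Thus, if $\gamma_{M,\pi}$ is the final value of $\gamma$, the simulated run is the run of $D(M)$ on the oracle $\pi'=\pi\gamma_{M,\pi}$.

By induction on the queries, the simulated run determines $\gamma_{M,\pi}$. So $\pi$ can be recovered from $M$ and $\pi'$, and the map $\pi\mapsto\pi'$ is a bijection for each $M$. It follows that
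\[
\Phi(y^n,\pi)=\big(y^n,\ \pi\gamma_{C(y^n),\pi}\big)
\]
is a bijection on pairs $\omega=(y^n,\pi)$. If the plaintext at $\omega$ is $x^n=\pi^{-1}y^n$, the plaintext at $\Phi(\omega)$ is $\gamma^{-1}x^n$, where $\gamma=\gamma_{C(y^n),\pi}$. Hence $D'$ has verified success at $\omega$ exactly when $D$ has verified success at $\Phi(\omega)$.

\emph{Change of measure.} Let $\Omega$ be the set of pairs whose plaintext has no light block. Its complement has probability at most $1/n$. The probability of $\omega\in\Omega$ is $w(\omega)=\prod_ip_{x_i}/N!$. Define also $\tilde w(\omega)=\prod_i\tilde p_{x_i}/N!$. The map $\Phi$ preserves $\Omega$ and $\tilde w$. By~\eqref{eq:chi}, the Cauchy--Schwarz inequality and $(1+\kappa^2)^n\le e^\Lambda$, every $\mathcal E\subseteq\Omega$ satisfies
\[
\tilde w(\mathcal E)\ge e^{-\Lambda}w(\mathcal E)^2,\qquad w(\mathcal E)\ge e^{-\Lambda}\tilde w(\mathcal E)^2 .
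\]
Let $\mathcal E$ be the set of verified successes of $D$ in $\Omega$, so that $w(\mathcal E)\ge1/n$. Then $D'$ has verified success with probability at least
\[
w(\Phi^{-1}\mathcal E)\ge e^{-\Lambda}\tilde w(\mathcal E)^2\ge e^{-3\Lambda}n^{-4}\ge e^{-4\Lambda}.
\]

\emph{Fixing the set.} For a run of $D'$, take in each class the initial segment ending at the last block that $D'$ encrypts, or the empty segment if there is none. Let $I$ be the union of these segments. The run encrypts only blocks of $I$, and by step 2 it reveals all of $I$. There are at most $(N+1)^{5b/\kappa}\le e^{5\Lambda}$ possible values of $I$. So for some $I_0$, verified success with $I=I_0$ has probability at least $e^{-9\Lambda}$. In particular $|I_0|\le q_1$.

The static decoder takes $S=\X\setminus I_0$. It encrypts $I_0$ and then runs $D'$, answering from the known pairs when it can. It abandons the simulation if $D'$ encrypts a block of $S$ or if the budget would be exceeded. It spends any remaining budget on fresh decryptions. When $I=I_0$, the simulation needs only the pairs that $D'$ itself reveals, so it is completed.
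\end{pf}

\begin{pf}[Proof of Lemma~\ref{lem:bound}]
Let $\sigma=|S|$. Let $\tau=q_1-(N-\sigma)\le\sigma$ be the number of decryptions. By~\eqref{eq:tail}, except with probability $e^{-13\Lambda}$,
\begin{equation}\label{eq:typical}
P^n(X^n)\le\exp(-nH(P)+15\kappa bn).
\end{equation}
For a set $W\subseteq S$ of size $\tau$, let $s(W)$ be the probability of a verified success in which~\eqref{eq:typical} holds and the decryption answers form the set $W$. We bound $s(W)$ in two ways.

\emph{First bound: there are few messages.} For fixed $M$ and uniform $\pi$, the answers form a uniform $\tau$-subset of $S$. Put $\Xi=\exp(\ell-nH(P)+15\kappa bn)$. Then~\eqref{eq:count} gives $s(W)\le\Xi/\binom\sigma\tau$.

Define $g$ on $\{0,1\}$ by $g(1)=\tau/\sigma$ if $0<\tau<\sigma$. Take $g(1)=1/(2N)$ if $\tau=0$, and $g(1)=1-1/(2N)$ if $\tau=\sigma>0$. Both values of $g$ are at least $e^{-b}$. In each case $\tau$ is a mode of the binomial distribution with parameters $\sigma$ and $g(1)$, so $\binom\sigma\tau g(W)\ge1/(N+1)$. Hence
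\begin{equation}\label{eq:first}
s(W)\le(N+1)\,\Xi\,g(W).
\end{equation}

\emph{Second bound: the compressor knows nothing about unused blocks.} Condition on $X^n$ and on the values of $\pi$ on $V\cup(\X\setminus S)$. This fixes $M$ and leaves the rest of $\pi$ uniform. The decryption answers that fall outside $V$ therefore form an initial segment of a uniformly random ordering of $S\setminus V$. Let $d=|V\cap S|$. A verified success with answer set $W$ requires that $V\cap S\subseteq W$, and that the first $\tau-d$ blocks of the ordering form the set $W\setminus V$. The latter event has probability
\[
\binom{\sigma-d}{\tau-d}^{-1}\le(N+1)(1-\theta_d)^{\tau-d}\,\theta_d^{\,\sigma-\tau},\qquad\theta_d=\frac{\sigma-\tau}{\sigma-d},
\]
again by considering a binomial mode. (If $d=\sigma$, take $\theta_d=0$, with $0^0=1$.) The right side is $(N+1)\Pr[W_{\theta_d}\cap S=W\mid X^n]$. Averaging over $X^n$ and using Lemma~\ref{lem:poisson}, we obtain
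\begin{equation}\label{eq:second}
s(W)\le(N+1)e^b\sum_{d=0}^{\min(n,\tau)}f^{\theta_d}(W).
\end{equation}

\emph{Combining the bounds.} Since $(N+1)(n+1)\le e^b$, \eqref{eq:first} and~\eqref{eq:second} give
\[
\sum_Ws(W)\le e^{2b}\max_{\theta\in[0,1]}Q(\theta),\qquad Q(\theta)=\sum_{|W|=\tau}\min\{f^\theta(W),\,\Xi g(W)\}.
\]
We show that $Q(\theta)\le e^{-13\Lambda}$ for every $\theta$. The probability of verified success is then at most $(1+e^{2b})e^{-13\Lambda}<e^{-9\Lambda}$.

Suppose first that $\cost(S,\theta)>q^+$. Put $u=q^+-q_1$, so that $u\ge47\kappa(q+n)$. Under $f^\theta$, the size of $W$ has mean $\cost(S,\theta)-(N-\sigma)>\tau+u$. Also $\tau+u\le q^+\le2(q+n)$. The Chernoff bound gives
\[
Q(\theta)\le\Pr\nolimits_{f^\theta}[\,|W|\le\tau\,]\le\exp\Big(-\frac{u^2}{2(\tau+u)}\Big)\le e^{-13\Lambda}.
\]

Suppose now that $\cost(S,\theta)\le q^+$. By~\eqref{eq:pyth}, the sum $\mu=\sum_{x\in S}\KL(f_x\|g)$ is at least $\rho(q^+)$. By~\eqref{eq:rhobound}, $\rho(q^+)\le nb$. Let $\alpha=\kappa/b$. Bound the minimum by a weighted geometric mean and apply Lemma~\ref{lem:mgf} to each coordinate:
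\begin{align*}
Q(\theta)&\le\Xi^\alpha\,\Ex_{f^\theta}\big(f^\theta(W)/g(W)\big)^{-\alpha}
\le\exp\big(\alpha[\ln\Xi-(1-2\kappa)\mu]\big)\\
&\le\exp\big(\alpha[\ell-nH(P)-\rho(q^+)+17\kappa bn]\big)\le e^{-17\Lambda}.
\end{align*}
This completes the proof.
\end{pf}

\section{Proof of Theorem \ref{thm:main}(ii)}\label{app:ach}

Take a plan $(S,\theta)$ that attains $\rho(q)$, and replace $\theta$ by $\min(\theta,1-1/N)$. The cost is now at most $q+1$. The redundancy has not increased, because the change passes every $f_x$ and $\bar f$ through the same binary channel.

Let $g(0)=\theta$ and $g(1)=1-\theta$. Put $r=-\ln(1-\theta)\le b$ and $\Delta=3\kappa bn$. For $W\subseteq\X$ define
\[
Z_1(W)=\sum_{x\notin S}\ln\frac{f_x(W_x)}{g(W_x)}+\sum_{x\in S}\ln\frac{\bar f(W_x)}{g(W_x)},\qquad
Z_2(W)=\sum_{x\in\X}\ln\frac{f_x(W_x)}{g(W_x)} .
\]
Let $\mu_1,\mu_2\ge0$ be their means under $f^\theta$. By~\eqref{eq:pyth}, $\mu_2-\mu_1=\red(S,\theta)\le\rho(q)$. The distribution $f_x$ is the mixture of $g$, with weight $a_x$, and the point mass at 1. So $f_x\le Ng$, and convexity gives $\KL(f_x\|g)\le(1-a_x)r\le np_xb$. Hence $\mu_1\le\mu_2\le nb$.

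By Lemma~\ref{lem:mgf}, both $Z_1$ and $Z_2$ satisfy~\eqref{eq:mgf} under $f^\theta$. For $Z_1$ this also uses the inequality of arithmetic and geometric means, in the form
\[
\prod_{x\in S}\Ex_{f_x}(\bar f/g)^\alpha\le\big(\Ex_{\bar f}(\bar f/g)^\alpha\big)^{|S|}.
\]

\emph{The scheme.} The public coins contain independent sets $A_1,A_2,\dots$ of ciphertexts, each including every ciphertext independently with probability $1-\theta$. They also contain two independent random functions $h_1,h_2$, whose output lengths are chosen below. The compressor finds the first $j$ for which $A_j$ contains all the $Y_i$, and sends $h_1(j)$ and $h_2(Y^n)$.

Let $d(x^n)$ be the number of distinct blocks in $x^n$, and recall that $\bar d=\sum_x(1-a_x)$. The decoder proceeds as follows. It gives up if a required match does not exist or is not unique, or if it would exceed $q^+$ queries.
\begin{enumerate}
\item It encrypts every block outside $S$. It can now compute $Z_1(\pi^{-1}A_i)$ for every $i$, because this depends only on $|A_i|$ and on which of the blocks outside $S$ are mapped into $A_i$.
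\item It lists the indices $i\le\exp(r\bar d+2\Delta)$ with $Z_1(\pi^{-1}A_i)\ge\mu_1-\Delta$. It takes for $j$ the index on this list whose value under $h_1$ matches the message.
\item It decrypts the ciphertexts of $A_j$ that are not yet revealed. It now knows $W=\pi^{-1}A_j$ and the values of $\pi$ on $W$.
\item It lists the sequences $x^n\in W^n$ with $P^n(x^n)e^{rd(x^n)}\ge\exp(-nH(P)+r\bar d-2\Delta)$. It outputs the one for which $h_2(\pi x^n)$ matches the message.
\end{enumerate}

\emph{The true values are on the lists.} From now on $j$ and $W=\pi^{-1}A_j$ refer to the compressor's index. Given $(X^n,\pi)$, this index is geometric with mean $e^{rd(X^n)}$, and $W$ is distributed as $W_\theta$. Except with probability $7e^{b-\Lambda}\le1/(2n)$, all of the following hold:
\begin{gather*}
Z_1(W)\ge\mu_1-\Delta,\qquad Z_2(W)\le\mu_2+\Delta,\qquad\ln P^n(X^n)\ge-nH(P)-\Delta,\\
|d(X^n)-\bar d|\le3\kappa n,\qquad|W\cup(\X\setminus S)|\le q^+,\qquad j\le e^{rd(X^n)+\Delta}.
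\end{gather*}
The first line follows from~\eqref{eq:tail} and Lemma~\ref{lem:poisson}. The next two conditions follow from Lemma~\ref{lem:poisson} and the Chernoff bound, applied to sums of independent indicators with means $\bar d\le n$ and $\cost(S,\theta)\le q+1$. (For the former, note that $d(X^n)=|W_1|$.) The last is Markov's inequality. On this good event, $j$ is on the first list and $X^n$ is on the second. If step 2 returns $j$, the budget is respected.

\emph{The lists are short.} For each fixed $i$ we have $\Ex\exp Z_1(\pi^{-1}A_i)\le1$. By Markov's inequality, the expected size of the first list is at most
\[
N_1=\exp(r\bar d-\mu_1+3\Delta).
\]
For the second list, Lemma~\ref{lem:poisson} gives, for every fixed set $W$,
\[
g(W)\sum_{x^n\in W^n}P^n(x^n)e^{rd(x^n)}=\Pr[W_\theta=W]\le e^bf^\theta(W).
\]
The sum is therefore at most $e^{b+Z_2(W)}$. On the good event, the second list has size at most
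\[
N_2=\exp(b+\mu_2+nH(P)-r\bar d+3\Delta).
\]
Both lists are nonempty on the good event, so $N_1,N_2\ge1/2$. Let $h_k$ have $\lceil\log_2(4nN_k)\rceil$ output bits, for $k=1,2$. The lists, as defined from the true $j$, are independent of $h_1$ and $h_2$. A false match on the good event therefore has probability at most $1/(4n)$ for each list, and the total error probability is at most $1/n$. The length of the message is at most
\[
\ln(8nN_1)+\ln(8nN_2)\le nH(P)+(\mu_2-\mu_1)+6\Delta+3b\le nH(P)+\rho(q)+21\kappa bn .
\]
This proves the claim. \hfill$\Box$

\section{Proof of Corollary \ref{cor:rate}}\label{app:cor}

Let $p^*=\max_xp_x\ge1/N$. Put $P_t=P/t+(1-1/t)U$ and $\psi(t)=t\,\KL(P_t\|U)$ for $t\ge1$. Differentiation gives $\psi'(t)=\frac1N\sum_x\ln(NP_t(x))$. By Jensen's inequality and $NP_t(x)\ge1-1/t$,
\begin{equation}\label{eq:deriv}
-1/(t-1)\le\psi'(t)\le0\qquad\text{for }t>1.
\end{equation}

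\begin{lemma}\label{lem:eval}
If $q\ge n\ge4$ and $q^2p^*\le1$, then $n\psi((q+4)/n)-O(m)\le\rho(q)\le n\psi(q/n)+O(m)$.
\end{lemma}

\begin{pf}[Proof of Corollary~\ref{cor:rate}]
The claimed error is $O(\kappa b)$. Both $\ell^*(q,\delta)/n$ and $H(P)+\psi(t)$ lie in $[0,\ln N]$, so we may assume that $\kappa$ is small in terms of $t_0$ and $\delta$. Apply Theorem~\ref{thm:main}(i) at $q$, and part (ii) at the number $q^-$ with $(q^-)^+=q$. We have $n\le q^-\le q^+\le3q$, so Lemma~\ref{lem:eval} applies at $q^\pm$. Since $q^\pm/n=t+O(\kappa t)$, \eqref{eq:deriv} gives $\rho(q^\pm)/n=\psi(t)+O(\kappa b)$, and the corollary follows.
\end{pf}

\begin{pf}[Proof of Lemma~\ref{lem:eval}]
For a nonnegative vector $v$ indexed by $\X$, let $|v|$ be the sum of its entries and let $\Psi(v)=\sum_xv_x\ln(Nv_x/|v|)$. Take a plan $(S,\theta)$ of cost at most $q$. Then $N-|S|\le q$ and $1-\theta\le q/N$. Define
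\[
u_x=(1-\theta a_x)\,1\{x\in S\},\qquad v_x=1-\theta+np_x .
\]
We have $|u|\le q$ and $v_x\le2qp^*\le1/2$. For $x\in S$,
\[
0\le v_x-u_x\le(1-\theta)np_x+(np_x)^2/2 .
\]
Adding the at most $q$ terms outside $S$, we get $|v-u|\le4q^2p^*\le4$. For $z,z'\in[0,1/2]$ at distance $\eta$ one has $|z\ln z-z'\ln z'|\le\eta\ln(1/\eta)$. With concavity of the right side, this yields $\Psi(u)=\Psi(v)+O(m)$. Moreover $\Psi(v)=n\psi(|v|/n)$.

With $\bar u=|u|/|S|$, the redundancy is
\[
\red(S,\theta)=\Psi(u)+|u|\ln\frac{|S|}N+\sum_{x\in S}(1-u_x)\ln\frac{1-u_x}{1-\bar u}.
\]
The middle term is $O(q^2/N)=O(1)$. The last sum is nonnegative and at most $\sum_{x\in S}(u_x-\bar u)^2/(1-\bar u)\le2\sum_xu_x^2\le4$. So
\[
\red(S,\theta)=n\psi(|v|/n)+O(m).
\]
Since $|v|\le q+4$ and $\psi$ is nonincreasing, the lower bound follows. For the upper bound take $S=\X$ and $1-\theta=(q-n)/N$. This plan has cost $|u|\le|v|=q$.
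\end{pf}

\end{document}
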